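\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\mdi}{\mathrm{MDI}^{\star}}
\newcommand{\empmdi}{\widehat{\mathrm{MDI}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{model}{Model}
\newtheorem{remark}{Remark}

\title{Greedy trees and impurity-based variable importance: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
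The Mean Decrease Impurity (MDI) is the variable importance built into regression trees. \citet{Sc23} identified what it estimates: in an additive model with independent inputs, the MDI of a variable converges to the variance of its component. That proof locates the empirical tree near a theoretical one, and imports both a consistency theorem and an adaptive concentration inequality. We give a short, self-contained proof whose main tools are the strong law of large numbers and Pythagoras' theorem. It rests on two observations. The empirical tree is nearly greedy for the population criterion, and each level of a greedy tree gains at least as much as one split applied to all of its cells. Short additional arguments recover Scornet's two general theorems, on the total MDI and on independent groups of variables. All three results are obtained in almost sure form and under weaker assumptions.

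\medskip
\noindent\emph{Index Terms} --- CART, variable importance, Mean Decrease Impurity.

\medskip
\noindent 2020 Mathematics Subject Classification: 62G08, 62G20.
\end{abstract}

\section{Introduction}

A CART regression tree \citep{BFOS84} divides the input space recursively, choosing in each cell the split that removes the most variance from the output. Crediting every split to the variable it uses gives the Mean Decrease Impurity (MDI), a standard way of ranking inputs in trees and in random forests \citep{Br01}. This score has well-documented biases \citep{St07,Li19}, so it matters to know when it has a meaningful limit.

For categorical inputs and totally randomized trees, the population MDI was computed by \citet{Lo13}. For CART with continuous inputs, the question was answered by \citet{Sc23}. The main result of that paper, its Theorem~3, concerns the model $Y=\sum_j m_j(X^{(j)})+\varepsilon$ with independent inputs. It states that the population and empirical MDI of $X^{(j)}$ approach $\V[m_j(X^{(j)})]$, when the sample size and then the depth tend to infinity. It is derived from two general results, Theorems~1 and~2 of the same paper, which assume that theoretical trees are consistent.

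The original proof has several layers. Two lemmas of \citet{SBV15} provide the consistency of theoretical trees and the proximity of empirical splits to theoretical ones. An embedding of trees in a compact subset of $\ell^2$ makes consistency uniform. A concentration inequality of \citet{WW15} is then adapted to handle large cells, and Gaussian tail bounds handle small ones. We know of no other proof of the MDI theorem in the literature.

A shorter route does exist for the predictive accuracy of CART. \citet{KT24} bound the training error in additive models by an argument modelled on greedy approximation in Hilbert spaces \citep{BCDD08}; see also \citet{CCK24}. They bound the gain in each node from below, combine the nodes by Jensen's inequality, and solve a quadratic recursion. This gives a lower bound on the sum of the importances, but does not say how the sum is shared among variables. In another line of work, \citet{Chi22} and \citet{MW23} compare empirical and population impurity decreases to obtain rates under a sufficient impurity decrease condition.

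We borrow the Hilbert space viewpoint from the first line of work, and the comparison of impurity decreases from the second. Both become elementary here. The nodewise bound and the recursion are replaced by a single comparison: at one level of the tree, apply the same split to all cells. Concentration inequalities are replaced by the continuity of $(a,b)\mapsto b^2/a$ on a compact set, which treats small and large cells together. The proof of the additive theorem never asks where the splits fall, and it uses no earlier result on trees.

\paragraph{Agenda.} Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} reduces the convergence of MDI to that of a deterministic sequence, and states the two general theorems. Section~\ref{sec:additive} treats additive models. All proofs are in Section~\ref{sec:proofs}. Theorems~\ref{thm:total}, \ref{thm:groups} and~\ref{thm:additive} contain the theorems with the same numbers in \citet{Sc23}. A reader interested only in the main result, Theorem~\ref{thm:additive}, can skip Theorems~\ref{thm:total} and~\ref{thm:groups} and their proofs.

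\section{Notation and definitions}
\label{sec:notation}

The data are the first $n$ terms of a sequence $(\bX_i,Y_i)_{i\ge1}$ of independent copies of $(\bX,Y)$. The following model is in force throughout.

\begin{model}
\label{mod:general}
We have $Y=m(\bX)+\varepsilon$, where $m$ is bounded and measurable, the law $\mu$ of $\bX$ has a bounded density on $[0,1]^d$, and $\varepsilon$ is centred, independent of $\bX$, with $\E[\varepsilon^4]<\infty$.
\end{model}

\citet{Sc23} assumes in addition that $m$ is continuous, that the density is bounded away from zero and that the noise is Gaussian. We identify a function $f$ with the variable $f(\bX)$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Averages over the sample are denoted by $\E_n$.

\subsection{Splits, trees and MDI}

A \emph{cell} is a product of $d$ subintervals of $[0,1]$, possibly empty. A \emph{split} is a pair $s=(j,z)\in\{1,\dots,d\}\times[0,1]$. It divides a cell $A$ into $A_L=A\cap\{x^{(j)}<z\}$ and $A_R=A\setminus A_L$. For a square integrable variable $Z$, the weighted impurity of $A$ and the \emph{gain} of $s$ in $A$ are
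\begin{align*}
I_Z(A)&=\mu(A)\,\V[Z\mid \bX\in A]=\E[Z^2\ind_A]-\frac{\E[Z\ind_A]^2}{\mu(A)},\\
G_Z(A,s)&=I_Z(A)-I_Z(A_L)-I_Z(A_R)\ \ge 0,
\end{align*}
with $I_Z(A)=0$ if $\mu(A)=0$. Since $I_Y=I_m+\V[\varepsilon]\mu$, we have $G_Y=G_m$. We call this quantity $G$, and let $G_n$ be $G_Y$ computed under the empirical distribution. Thus $G$ and $G_n$ are the population and empirical CART-split criteria, each multiplied by the corresponding mass of the cell.

A \emph{tree} $\tree$ assigns a split $s_v=(j_v,z_v)$ to every finite word $v$ in the letters $L,R$. The root cell is $[0,1]^d$, and $s_v$ divides $A_v$ into $A_{vL}$ and $A_{vR}$. A split at $z=0$ changes nothing, so repeating it represents a tree that stops at a cell. We write $\tree_k$ for the truncation of $\tree$ at level $k$, and $A_{\tree_k}(\bx)$ for the cell of level $k$ containing $\bx$. For \emph{any} tree, define
\[
\mdi_{\tree_k}(X^{(j)})=\sum_{|v|<k,\ j_v=j}G(A_v,s_v),
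\qquad
\empmdi_{\tree_k}(X^{(j)})=\sum_{|v|<k,\ j_v=j}G_n(A_v,s_v).
\]
With $\Delta(f,A)=\V[f(\bX)\mid\bX\in A]$, the variance left at level $k$ is
\[
\risk_k(\tree)=\sum_{|v|=k}I_m(A_v)=\E\big[\Delta(m,A_{\tree_k}(\bX))\big].
\]
It is nonincreasing in $k$, because
\begin{equation}
\label{eq:telescope}
\risk_0(\tree)=\V[m],\qquad \risk_k(\tree)-\risk_{k+1}(\tree)=\sum_{|v|=k}G(A_v,s_v).
\end{equation}
The tree is \emph{consistent} if $\Delta(m,A_{\tree_k}(\bX))\to0$ almost surely. In that case $\risk_k(\tree)\to0$ by dominated convergence.

\subsection{Empirical and theoretical CART}

The \emph{empirical CART tree} $\tree_n$ uses a split maximizing $G_n(A,\cdot)$ in every cell $A$ that holds more than a fixed number $\mathtt{nodesize}$ of observations, and stops at the other cells. Ties may be broken by any measurable rule. Its truncation at level $k$ is $\tree_{n,k}$.

For $\delta\ge0$, we call a tree \emph{$\delta$-greedy} if
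\[
G(A_v,s_v)\ge G(A_v,s)-\delta\qquad\text{for every node $v$ and every split $s$.}
\]
A \emph{theoretical CART tree} is a $0$-greedy tree.

\begin{remark}
A theoretical tree may stop at a cell in which every split has zero gain. This is the convention of \citet{Sc23}, where stopped nodes are coded by a null split (proof of Theorem~1) and the consistency assumption is applied to stopped trees (proof of Proposition~3). A finite run of trivial splits only repeats a cell, and has no effect on consistency.
\end{remark}

\section{Main theoretical results}
\label{sec:main}

We study the importance of a group of variables that is independent of the others and does not interact with them. For $\J\subset\{1,\dots,d\}$, let $\bX^{(\J)}=(X^{(j)})_{j\in\J}$.

\begin{model}
\label{mod:groups}
Model~\ref{mod:general} holds, $\bX^{(\J)}$ and $\bX^{(\J^c)}$ are independent, and
\[
m(\bX)=m_\J(\bX^{(\J)})+m_{\J^c}(\bX^{(\J^c)})
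\]
for some bounded measurable functions $m_\J$ and $m_{\J^c}$.
\end{model}

The choice $\J=\{1,\dots,d\}$, $m_{\J^c}=0$ is always allowed. Our first lemma is a computation from the proof of Theorem~2 in \citet{Sc23}. It does not require optimal splits, so we can apply it to the empirical tree itself.

\begin{lemma}
\label{lem:identity}
In Model~\ref{mod:groups}, for every tree $\tree$ and every $k$,
\[
0\le \V[m_\J]-\sum_{j\in\J}\mdi_{\tree_k}(X^{(j)})\le\risk_k(\tree).
\]
\end{lemma}

The second lemma contains all that we need to know about the sample.

\begin{lemma}
\label{lem:lln}
In Model~\ref{mod:general}, almost surely,
\[
e_n:=\sup_{A,s}|G_n(A,s)-G(A,s)|\longrightarrow0,
\]
and, for every $\delta>0$, the tree $\tree_n$ is $\delta$-greedy for all $n$ large enough.
\end{lemma}

Both versions of MDI are therefore governed by the deterministic, nonincreasing sequence
\[
r_k=\inf_{\delta>0}\ \sup\{\risk_k(\tree):\ \tree\text{ is $\delta$-greedy}\}.
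\]

\begin{proposition}
\label{prop:reduction}
In Model~\ref{mod:groups}, let $k$ and $\gamma$ satisfy $r_k<\gamma$. Then, for every theoretical tree $\tree^\star$,
\begin{equation}
\label{eq:pop}
\Big|\sum_{j\in\J}\mdi_{\tree^\star_k}(X^{(j)})-\V[m_\J(\bX^{(\J)})]\Big|\le\gamma,
\end{equation}
and, almost surely, for all $n$ large enough,
\begin{equation}
\label{eq:emp}
\Big|\sum_{j\in\J}\empmdi_{\tree_{n,k}}(X^{(j)})-\V[m_\J(\bX^{(\J)})]\Big|\le\gamma.
\end{equation}
In particular, for every $\rho\in(0,1]$ and all $n$ large enough, \eqref{eq:emp} has probability at least $1-\rho$.
\end{proposition}

It remains to show that $r_k\to0$. For a general regression function, this follows from the consistency of theoretical trees.

\begin{theorem}
\label{thm:total}
In Model~\ref{mod:general}, suppose that every theoretical tree is consistent. Then $r_k\to0$. Hence, for every $\gamma>0$, there is $K$ such that the conclusions of Proposition~\ref{prop:reduction} hold for all $k>K$, with $\J=\{1,\dots,d\}$ and $m_\J=m$.
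\end{theorem}

For two independent groups, it suffices to assume consistency within each group.

\begin{theorem}
\label{thm:groups}
In Model~\ref{mod:groups}, suppose that every theoretical tree for the pair $(\bX^{(\J)},m_\J(\bX^{(\J)}))$ is consistent, and likewise for $\J^c$. Then every theoretical tree for $(\bX,Y)$ is consistent. Hence, for every $\gamma>0$, there is $K$ such that the conclusions of Proposition~\ref{prop:reduction} hold for all $k>K$, both for $\J$ and for $\J^c$.
\end{theorem}

In both theorems, $K$ depends neither on the theoretical tree nor on $\rho$. The use of compactness for Theorem~\ref{thm:total}, and the separation of the splits by group for Theorem~\ref{thm:groups}, come from the original proofs. Here compactness is applied to nearly greedy trees, so that one extraction of a subsequence covers theoretical and empirical trees at once.

\section{Additive Models}
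\label{sec:additive}

For additive functions no consistency assumption is needed, because $r_k$ can be bounded directly.

\begin{model}[Additive model]
\label{mod:additive}
Model~\ref{mod:general} holds, the coordinates of $\bX$ are independent, and $m(\bX)=\sum_{j=1}^d m_j(X^{(j)})$ with each $m_j$ bounded and measurable.
\end{model}

This includes the additive model of \citet{Sc23}, which has uniform inputs, continuous components and Gaussian noise.

To a split $s=(j,z)$ we associate the \emph{stump} $h_s(\bx)=\ind_{x^{(j)}<z}$. Among the first $k$ levels of a tree, one gains at most $\V[m]/k$. If the tree is greedy, applying $s$ to all cells of that level would gain no more, and so the residual is nearly orthogonal to every stump. This gives the following inequality.

\begin{lemma}
\label{lem:greedy}
In Model~\ref{mod:general}, let $g=c_0+\sum_{i=1}^p c_ih_{s_i}$ and $\|c\|_1=\sum_{i=1}^p|c_i|$. For every $\delta$-greedy tree $\tree$ and every $k\ge1$,
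\[
\risk_k(\tree)\le\|m-g\|^2+2\|c\|_1\sqrt{\frac{\V[m]}{k}+2^k\delta}.
\]
\end{lemma}

Lemma~\ref{lem:greedy} is a population counterpart of the training error bound of \citet{KT24}. Their longer argument gives the better order $1/k$, which is not needed here. Trees that use one split per level were studied in their own right, for binary inputs, by \citet{SZ20}. We use such a level only as a competitor.

Additive functions are limits of linear combinations of stumps, and the main result follows.

\begin{theorem}[Additive model]
\label{thm:additive}
In Model~\ref{mod:additive}, for every $\gamma>0$ there is $K$ such that the following holds for all $k>K$. For every theoretical tree $\tree^\star$,
\[
\max_{1\le j\le d}\Big|\mdi_{\tree^\star_k}(X^{(j)})-\V[m_j(X^{(j)})]\Big|\le\gamma,
\]
and, almost surely, for all $n$ large enough,
\[
\max_{1\le j\le d}\Big|\empmdi_{\tree_{n,k}}(X^{(j)})-\V[m_j(X^{(j)})]\Big|\le\gamma.
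\]
In particular, for every $\rho\in(0,1]$ and all $n$ large enough, the last inequality has probability at least $1-\rho$.
\end{theorem}

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
A cell $A$ is a product set, so $\bX^{(\J)}$ and $\bX^{(\J^c)}$ remain independent given $\bX\in A$. Hence $I_m=I_{m_\J}+I_{m_{\J^c}}$ and $G=G_{m_\J}+G_{m_{\J^c}}$. A split along one group does not change the conditional law of the other group, whose gain is therefore zero. Thus, for $s=(j,z)$,
\begin{equation}
\label{eq:share}
G_{m_\J}(A,s)=G(A,s)\,\ind_{j\in\J}.
\end{equation}
Sum this over the nodes with $|v|<k$. The left side telescopes, and we get
\[
\V[m_\J]-\sum_{|v|=k}I_{m_\J}(A_v)=\sum_{j\in\J}\mdi_{\tree_k}(X^{(j)}).
\]
The claim follows from $0\le I_{m_\J}\le I_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
We begin with the classical Glivenko--Cantelli argument. Let $D$ bound the density of $\bX$, and partition $[0,1]^d$ into $N^d$ cubes $Q$ of side $1/N$. Every cell $A$ lies between two unions of cubes whose difference has $\mu$-measure at most $2dD/N$. For each of the nonnegative variables $Z\in\{1,Y^+,Y^-\}$, monotonicity and the Cauchy--Schwarz inequality give
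\[
\sup_A\big|(\E_n-\E)[Z\ind_A]\big|\le\sum_Q\big|(\E_n-\E)[Z\ind_Q]\big|+\sqrt{2dD\,\E[Z^2]/N}.
\]
Let $n\to\infty$, using the strong law of large numbers, and then let $N\to\infty$. We find that, almost surely,
\[
\theta_n(A):=\big(\E_n[\ind_A],\E_n[Y\ind_A]\big)\longrightarrow\theta(A):=\big(\E[\ind_A],\E[Y\ind_A]\big)
\quad\text{uniformly in }A.
\]

Put $\kappa=\E[Y^4]+1$. Almost surely, $\E_n[Y^4]\le\kappa$ for all large $n$. By H\"older's inequality, all the points $\theta(A)$ and $\theta_n(A)$ then belong to the compact set
\[
\Gamma=\{(a,b):\ 0\le a\le1,\ b^4\le\kappa a^3\}.
\]
On $\Gamma$, the function $\varphi(a,b)=b^2/a$, with $\varphi(0,0)=0$, satisfies $0\le\varphi(a,b)\le\sqrt{\kappa a}$. It is thus continuous on $\Gamma$, hence uniformly continuous. Since
\[
G(A,s)=\varphi(\theta(A_L))+\varphi(\theta(A_R))-\varphi(\theta(A)),
\]
and $G_n$ is given by the same formula with $\theta_n$, we obtain $e_n\to0$.

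Finally, in a cell with at most $\mathtt{nodesize}$ observations, all empirical gains lie between $0$ and $t_n=2\sqrt{\kappa\,\mathtt{nodesize}/n}$. In every other cell, $\tree_n$ maximizes $G_n$. So $\tree_n$ is $(2e_n+t_n)$-greedy for all large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
A theoretical tree is $\delta$-greedy for every $\delta>0$. Hence $\risk_k(\tree^\star)\le r_k$, and Lemma~\ref{lem:identity} gives \eqref{eq:pop}. Next, apply Lemma~\ref{lem:identity} to $\tree_n$. There are fewer than $2^k$ nodes with $|v|<k$, so the left side of \eqref{eq:emp} is at most $\risk_k(\tree_n)+2^ke_n$. By Lemma~\ref{lem:lln}, the upper limit of this quantity as $n\to\infty$ is almost surely at most $r_k<\gamma$. The statement in probability follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
If $r_k\not\to0$, there is $\gamma>0$ with $r_k>\gamma$ for all $k$. For each $k\ge1$, choose a $(1/k)$-greedy tree $\tree^{(k)}$ with $\risk_k(\tree^{(k)})>\gamma$. There are countably many nodes and the set of splits is compact. Along a subsequence, the split at every node therefore converges, and the limits define a tree $\tree$.

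Hyperplanes are $\mu$-null, so at every node $\ind_{A_v^{(k)}}\to\ind_{A_v}$ almost everywhere along this subsequence. It follows that $I_m(A_v^{(k)})\to I_m(A_v)$: use dominated convergence, together with the bound $I_m\le\|m\|_\infty^2\,\mu$ when $\mu(A_v)=0$. The same holds for the two parts into which any fixed split divides $A_v^{(k)}$. We can thus pass to the limit in
\[
G(A_v^{(k)},s_v^{(k)})\ge G(A_v^{(k)},s)-1/k
\qquad\text{and}\qquad
\risk_\ell(\tree^{(k)})>\gamma\quad(k\ge\ell).
\]
So $\tree$ is a theoretical tree with $\risk_\ell(\tree)\ge\gamma$ for all $\ell$, which contradicts its consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By Theorem~\ref{thm:total} and Proposition~\ref{prop:reduction}, it is enough to prove that a theoretical tree $\tree$ for $(\bX,Y)$ is consistent. We may assume that both groups are nonempty. Let $U=\bX^{(\J)}$ and $W=\bX^{(\J^c)}$ have laws $\mu_1$ and $\mu_2$. Write cells as $B\times C$ accordingly, and let $B_k(u,w)$ be the first factor of $A_{\tree_k}(u,w)$. Let $G'$ be the gain for the pair $(U,m_\J(U))$. By \eqref{eq:share} and independence,
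\begin{equation}
\label{eq:factor}
G(B\times C,s)=\mu_2(C)\,G'(B,s)\qquad\text{for every split $s$ along $\J$.}
\end{equation}
Set $\lambda(B)=\sup_sG'(B,s)/\mu_1(B)$, with $0/0=0$. By \eqref{eq:factor}, the optimal split of $B\times C$ gains at least $\mu(B\times C)\lambda(B)$. Then \eqref{eq:telescope} gives $\sum_k\E[\lambda(B_k(U,W))]\le\V[m]$, so $\lambda(B_k(U,W))\to0$ almost surely.

By Fubini's theorem, $\mu_2$-almost every $w$ has two properties: $\lambda(B_k(U,w))\to0$ almost surely, and $w$ lies in none of the countably many factors $C$ of cells of $\tree$ with $\mu_2(C)=0$. Fix such a $w$ and build a tree $\tree^w$ in the coordinates $\J$ by descending $\tree$ as follows. Keep each split along $\J$. Skip each split along $\J^c$, moving to the child whose second factor contains $w$. Stop at the current cell $B$ if no further split along $\J$ is ever met.

The splits that are kept maximize $G'$, by \eqref{eq:factor}. If $\tree^w$ stops at $B$, then $B_k(u,w)=B$ for all $u\in B$ and all large $k$. Hence $\lambda(B)=0$, and stopping is optimal too. So $\tree^w$ is a theoretical tree for $(U,m_\J(U))$, and it is consistent by assumption.

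The sequence $(B_k(u,w))_k$ is the sequence of cells of $\tree^w$ containing $u$, with each term repeated finitely many times. Therefore $\Delta(m_\J,B_k(U,w))\to0$ almost surely. Integrating over $w$, we get $\Delta(m_\J,A_{\tree_k}(\bX))\to0$ almost surely. The same holds for $m_{\J^c}$, and $\Delta(m,\cdot)=\Delta(m_\J,\cdot)+\Delta(m_{\J^c},\cdot)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
By \eqref{eq:telescope}, there is a level $\ell<k$ with $\sum_{|v|=\ell}G(A_v,s_v)\le\V[m]/k$. Let $M$ be the orthogonal projection of $m$ on the functions that are constant on each cell of level $\ell$, so that $\risk_\ell(\tree)=\|m-M\|^2$.

Fix a split $s$, apply it to every cell of level $\ell$, and let $M'$ be the projection of $m$ for this finer partition. By Pythagoras' theorem, and because $\tree$ is $\delta$-greedy,
\[
\|M'-M\|^2=\|m-M\|^2-\|m-M'\|^2=\sum_{|v|=\ell}G(A_v,s)\le\frac{\V[m]}{k}+2^k\delta=:\eta^2.
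\]
The stump $h_s$ is constant on each of the finer cells, so it is orthogonal to $m-M'$. Since $\|h_s\|\le1$,
\[
|\langle m-M,h_s\rangle|=|\langle M'-M,h_s\rangle|\le\eta\qquad\text{for every split }s.
\]
As $m-M$ is orthogonal to $M$ and to the constants,
\begin{align*}
\|m-M\|^2&=\langle m-M,g\rangle+\langle m-M,m-g\rangle\\
&\le\|c\|_1\eta+\tfrac12\|m-M\|^2+\tfrac12\|m-g\|^2.
\end{align*}
Hence $\risk_k(\tree)\le\risk_\ell(\tree)\le\|m-g\|^2+2\|c\|_1\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $g(\bx)=\sum_jg_j(x^{(j)})$, where the $g_j$ are step functions on $[0,1]$. Almost everywhere, $g$ is a constant plus a linear combination of stumps. Letting $\delta\to0$ and then $k\to\infty$ in Lemma~\ref{lem:greedy}, we obtain
\[
\lim_{k\to\infty}r_k\le\|m-g\|^2\le\Big(\sum_{j=1}^d\|m_j-g_j\|\Big)^2.
\]
Step functions are dense in $L^2$, so $r_k\to0$. Choose $K$ with $r_K<\gamma$, and apply Proposition~\ref{prop:reduction} with $\J=\{j\}$ for $j=1,\dots,d$.
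\end{proof}

\end{document}
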